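\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\epem}{e^+e^-}
\newcommand{\ttbar}{t\bar t}
\newcommand{\zb}{\bar z}
\newcommand{\eps}{\varepsilon}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\im}{{\rm Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Higgs-Induced CP Violation in Top-Quark Pair Production
Survives at Infinite Energy}

\vspace{1cm}
{\bf Abstract}
\end{center}
In the CP-violating two-Higgs-doublet model, the leptons and $b$ quarks from
$\epem\to\ttbar$ have energy spectra different from those of their antiparticles.
At one loop the difference falls at least as fast as $1/s$. We show that the
$O(\alpha_s)$ correction tends to a constant instead, and we calculate that
constant in closed form for arbitrary scalar masses. It arises from
$tg\leftrightarrow th$ rescattering inside the top-quark jet. For a light scalar
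we estimate that it equals the one-loop term at $\sqrt s=1.0$--$2.5$ TeV,
depending on the beam helicity and on the decay product. The same mechanism makes
top and antitop jets radiate Higgs bosons at rates that can differ by several per
cent.

\vspace{5mm}\noindent
PACS: 14.65.Ha, 14.80.Cp, 11.30.Er, 13.87.Fh

\noindent
Keywords: top quark, CP violation, two-Higgs-doublet model, fragmentation

\section{Introduction}

The top quark couples strongly to the Higgs sector and decays before its spin is
lost. This makes it a natural probe of CP violation in scalar interactions, such
as that of the two-Higgs-doublet model (2HDM)~\cite{Lee}. The coupling we need is
\begin{equation}
{\cal L}=-h\,\bar t\,Y t,\qquad Y=y_S+iy_P\gamma_5,\qquad
y_S=\frac mv\,a,\quad y_P=\frac mv\,b ,
\label{lag}
\end{equation}
where $m$ is the top mass, $v=246\gev$, and $h$ is a neutral scalar of mass $\mu$.
The product $y_Sy_P$ is odd under CP. At one loop it generates electric and weak
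dipole form factors~\cite{BSP,CKP}.

Grzadkowski and Pliszka~\cite{GP1,GP2} combined these form factors with the
corrections to top decay, and calculated asymmetries of the final leptons and $b$
quarks. They found that the decay contribution is suppressed by $m_b^2$, and that
the integrated asymmetries are smaller at $\sqrt s=1000\gev$ than at $500\gev$.
Later work has improved the observables and the simulations. It still relies on
one-loop amplitudes~\cite{B17,LHC26} or on constant dipole
couplings~\cite{Rindani,Tomo26}. The one-loop asymmetries vanish as
$s\to\infty$.

In this paper we show that this behavior does not survive the first QCD
correction. Our results are the following:
\begin{itemize}
\item At order $\alpha_s y_Sy_P$ the fragmentation functions of the top quark have
a CP-odd part. We calculate it with its full dependence on helicities, momentum
fraction and $\mu$.
\item Energy asymmetries therefore have a finite limit as $s\to\infty$. For the
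mean energies of leptons and $b$ quarks the limit is the elementary expression
(\ref{main}). It receives no contribution from two-loop virtual graphs.
\item The orthogonality of the scalar mixing matrix cancels the $1/s$ term of the
one-loop asymmetry, but it cannot cancel this constant.
\item In $\epem\to\ttbar h$ there is a CP-odd rate asymmetry of order $\alpha_s$
that needs no spin analysis.
\end{itemize}

The closest earlier work is Ref.~\cite{ttg}, where CP-odd momentum correlations in
$\epem\to\ttbar g$ were calculated at one loop in the 2HDM. One of our two
channels is the collinear limit of that process. Top polarization induced by a
constant complex chromoelectric dipole was studied in Ref.~\cite{RT}. Rescattering
phases in fragmentation are familiar from models of the Collins
function~\cite{ABM}, and parity-odd fragmentation functions of a different origin
were introduced in Ref.~\cite{KK}. The CP-even function for $t\to h$ is known
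through $O(\alpha_s)$~\cite{DR,BCGK}. To our knowledge, neither the functions
found here nor the resulting high-energy limit have been given before.

Section~\ref{model} recalls the model and the one-loop result. The fragmentation
functions are derived in Section~\ref{frag}. Section~\ref{constr} fixes the
parameters, Section~\ref{asym} contains the asymmetries, and
Section~\ref{summary} is a summary. Integrals are listed in the Appendix.

\section{The Model and the One-Loop Result}
\label{model}

In the 2HDM with a softly broken $Z_2$ symmetry, the three neutral scalars $h_i$
are mixed by an orthogonal matrix $R$. In the conventions of Ref.~\cite{GP1},
their top couplings are $a_i=R_{i2}/\sin\beta$ and $b_i=R_{i3}\cot\beta$, so that
\begin{equation}
\sum_i a_ib_i=0 .
\label{orth}
\end{equation}
At the order considered the scalars contribute additively. We therefore treat one
of them and sum at the end.

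Write the vector vertex for an incoming boson of momentum $Q$ as
\begin{equation}
\Gamma^\nu=\gamma^\nu+\frac i2\,F\,\gamma_5[\gamma^\nu,\slashed Q].
\label{vertex}
\end{equation}
Scalar exchange between $t$ and $\bar t$ gives~\cite{BSP,CKP,GP2}
\begin{equation}
\im F(s)=-\frac{y_Sy_P\,m}{4\pi s\beta_t}\,\phi(s),\qquad
\phi(s)=1-\frac{\mu^2}{s\beta_t^2}\ln\Big(1+\frac{s\beta_t^2}{\mu^2}\Big),
\label{oneloop}
\end{equation}
where $\beta_t^2=1-4m^2/s$. The $Z$ vertex has a further term from the $ZZh$
coupling. It also falls as $1/s$, and we omit it.

Let $V$ and $A$ be the combined $\gamma$ and $Z$ vector and axial couplings for a
given electron helicity. The amplitudes in which $t$ and $\bar t$ have the same
helicity $\sigma=\pm1$ are proportional to $2mV[1+\sigma y_Sy_P\phi/8\pi]$. In
this normalization, the sum of all squared amplitudes is $4s(V^2+A^2)$ for
$s\gg m^2$. Both quarks thus acquire the CP-odd mean helicity
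\begin{equation}
\langle\sigma\rangle_{CP}=f_V\,\frac{y_Sy_P\,\phi}{2\pi}\,\frac{m^2}{s},
\qquad f_V=\frac{V^2}{V^2+A^2}.
\label{sigma1}
\end{equation}
When $s$ is much larger than all the $\mu_i^2$, Eq.~(\ref{orth}) reduces the sum
over scalars to $O(s^{-2}\ln s)$.

\section{CP-Violating Fragmentation Functions}
\label{frag}

\subsection{Factorization}

We work at lowest order in the electroweak gauge couplings, with $m_e=m_b=0$ and
narrow $t$ and $W$. We keep terms linear in $y_Sy_P$ through order $\alpha_s$. Two
event samples will be considered:
\begin{itemize}
\item The {\it exclusive} sample contains $\ttbar$ and any gluons. This is the
process of Ref.~\cite{GP1} with QCD radiation added. Here $\mu$ is arbitrary.
\item The {\it inclusive} sample also contains events with a radiated $h$. Here we
require $\mu<2m$, so that $h$ does not decay into further top quarks.
\end{itemize}

We use the standard collinear factorization~\cite{CS,MN,Collins}. For
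$s\to\infty$ at fixed masses, the cross section is a massless hard cross section
convoluted with one fragmentation function for each jet. The corrections are
suppressed by $m^2/s$ or $\mu^2/s$, up to logarithms.

The hard part has no term in $y_Sy_P$, because for $m=0$ a chiral rotation removes
the phase of $y_S+iy_P$. The CP-odd part of the fragmentation functions will turn
out to start at order $\alpha_s$, so the hard part is needed only at Born level.
It creates a top of helicity $\lambda=\pm1$ and an antitop of helicity $-\lambda$,
with probability
\begin{equation}
p_\lambda=\tfrac12(1+\lambda P_t).
\end{equation}
The interference between the two values of $\lambda$ drops out when the azimuths
of the decay products are integrated.

Let $q$ be the momentum of the top jet and $w=q^2$. Let $n$ be a light-like vector
along the opposite jet, normalized to $n\cdot q=1$. The fragmentation function is
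\begin{equation}
D_{\lambda\sigma}(z)=\sum_X\int\frac{dw}{2\pi}\,d\Phi\;
\frac12\,\big|\langle t(p,\sigma)X|\,\bar t\,W_n|0\rangle\chi_\lambda\big|^2
\,\delta(z-n\cdot p).
\label{def}
\end{equation}
Here $W_n$ is the Wilson line along $n$, $d\Phi$ is the invariant phase space, and
$\chi_\lambda\bar\chi_\lambda=\frac12(1-\lambda\gamma_5)\slashed n$. Color is
averaged. At Born level $D_{\lambda\sigma}=\delta_{\lambda\sigma}\delta(1-z)$.
The label $\sigma$ is the light-front helicity, with spin vector
$\sigma(p/m-mn/z)$, for which
\begin{equation}
\sum_\sigma u\bar u=\slashed p+m,\qquad
\sum_\sigma\sigma\,u\bar u=\gamma_5(\slashed p-m)\Big(1+\frac{m\slashed n}{z}\Big).
\label{spin}
\end{equation}

Each of $y_P$, $\lambda$ and $\sigma$ brings one $\gamma_5$ into the trace. A
trace with an odd number of $\gamma_5$ gives a Levi-Civita tensor. It vanishes on
integration, since only the vectors $n$ and $q$ remain. The $y_Sy_P$ term is
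therefore linear in $\lambda$ or in $\sigma$:
\begin{equation}
\delta D_{\lambda\sigma}(z)=\frac{c_h}{2}\,[\lambda\,d_1(z)+\sigma\,d_2(z)],
\qquad c_h\equiv\frac{\alpha_sC_F\,y_Sy_P}{8\pi^2},
\label{dD}
\end{equation}
with $C_F=4/3$. The interaction (\ref{lag}) and QCD both conserve C. The antitop
function for helicities $(-\lambda,-\sigma)$ therefore has the CP-odd part
$-\delta D_{\lambda\sigma}$.

The surviving traces are real, and $y_P$ comes with a factor $i$. Only the
absorptive parts of loop integrals can then contribute to Eq.~(\ref{dD}). This
removes the tree-level states $th$ and $tgh$.

The one-particle state, which contains the two-loop graphs, can only give a term
proportional to $\lambda\,\delta_{\lambda\sigma}\delta(1-z)$, by conservation of
$J_z$. Such a term cancels between the two jets, as Eq.~(\ref{double}) below
shows, and we drop it. What remains is the $tg$ state with a scalar loop and the
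$th$ state with a gluon loop.

\subsection{Rescattering Amplitudes}

The only cut of the $tg$ amplitude is the cut in $w$ through $th$. For $\mu<2m$,
the $th$ amplitude is likewise cut only through $tg$, apart from the pole of the
Wilson-line propagator.

That pole does not contribute, as in Ref.~\cite{ABM}. At the pole the gluon
momentum $l$ has $n\cdot l=0$. The other light-cone component of $l$ then appears
only in the top-quark denominators, whose poles all lie on one side of the
contour. The graph with two such denominators vanishes. The graph with one gives
an overall phase times the Born amplitude.

Denote the momenta by $t(p)g(k)$ and $t(p')h$, and define
\begin{gather}
\Delta=w-m^2,\quad u=\frac{m^2}{w},\quad \xi=1-u,\quad
r=\frac{\mu^2}{m^2},\quad \rho=\frac{\mu^2}{\Delta}=\frac{ru}{\xi},\nonumber\\
\zb=n\cdot k=1-z,\qquad z'=n\cdot p',\qquad \tau=\frac{2p'\cdot k}{\Delta},
\nonumber\\
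\zeta=\tfrac12(1+u-ru),\qquad \eta=\sqrt{\zeta^2-u},\qquad z_\pm=\zeta\pm\eta .
\end{gather}
The cut is open for $0<u<u_0=(1+\sqrt r)^{-2}$. In the rest frame of $q$,
\begin{equation}
\zb=\tfrac12\xi(1-\hat n\cdot\hat k),\qquad
z'=\zeta-\eta\,\hat n\cdot\hat p',\qquad
\tau=\zeta-\eta\,\hat k\cdot\hat p' .
\label{angles}
\end{equation}
The phase spaces are $d\Phi_g=d\zb/8\pi$ and $d\Phi_h=dz'/8\pi$, each averaged
over its azimuth.

We choose real gluon polarizations with $\eps\cdot k=\eps\cdot q=0$. The Dirac
equation brings the Born amplitudes for $t^*\to th$, $t^*\to tg$ and $tg\to th$
into the form
\begin{align}
A_h&=\bar u(p')\,Y(\slashed q+m)\chi/\Delta,\nonumber\\
A_g&=-g_sT^a\,\bar u(p)\,G\chi,&
G&=\slashed\eps\slashed k/\Delta-\nu,\nonumber\\
{\cal T}&=g_sT^a\,\bar u(p')\,YK\,u(p),&
K&=K_1\slashed k\slashed\eps-K_0,
\label{born}
\end{align}
where
\begin{equation}
\nu=\frac{n\cdot\eps}{\zb},\qquad K_1=\frac{\tau-1}{\tau\Delta},\qquad
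K_0=\frac{2p'\cdot\eps}{\tau\Delta}.
\end{equation}
The term $\nu$ is emission from the Wilson line. The amplitude ${\cal T}$ is the
sum of $s$- and $u$-channel top exchange.

By unitarity, the absorptive corrections are
\begin{equation}
\delta A_h=\frac i2\int d\Phi_g\,{\cal T}A_g,\qquad
\delta A_g=\frac i2\int d\Phi_h\,{\cal T}^\dagger A_h ,
\end{equation}
with sums over intermediate spins and colors. Their interference with the Born
amplitudes is $-\int d\Phi_g\,\im\,{\cal W}$ for the $th$ state and
$+\int d\Phi_h\,\im\,{\cal W}$ for the $tg$ state, where
\begin{equation}
{\cal W}=\sum A_h^*{\cal T}A_g=-\frac{g_s^2C_F}{\Delta}\sum_\eps
\Tr\big[(\slashed q+m)\,Y\varrho'Y\,K\varrho\,G\,\chi\bar\chi\big].
\label{W}
\end{equation}
Here $\varrho$ and $\varrho'$ are the spin sums (\ref{spin}) for $p$ and $p'$. The
CP-odd part of $Y\varrho'Y$ is $2iy_Sy_P\,m\gamma_5$ for the plain sum, and
$2iy_Sy_P\,m(\slashed p'\slashed n/z'-1)$ for the sum weighted with $\sigma$.

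Three traces occur. With $X=K(\slashed p+m)G$ they are
\begin{align}
T_0&=\Tr[\slashed n(\slashed q-m)X]
=4m\,[K_0\,n\cdot\eps-K_1(\zb+\Delta\nu\,n\cdot\eps)],\nonumber\\
T_g&=\Tr[(\slashed q+m)K(\slashed p-m)\slashed nG\slashed n]\nonumber\\
&=-4\zb\,[K_0\,n\cdot\eps+K_1(2z-\Delta\nu\,n\cdot\eps)],\nonumber\\
T_h&=\Tr[\slashed n(z'\slashed q-\slashed p')X]\nonumber\\
&=2m\,(K_0/\Delta-K_1\nu)\,[2\zb\,p'\cdot\eps+\Delta(z'-\tau)\,n\cdot\eps].
\label{traces}
\end{align}
In terms of them,
\begin{equation}
\im\,{\cal W}=8g_s^2C_F\,y_Sy_P\,\frac{m^2}{\Delta^2}\times
\{\lambda k_0,\;k_g,\;k_h\}.
\label{imW}
\end{equation}
The three cases are the plain spin sum, the sum weighted with the top helicity in
$tg$, and the sum weighted with the top helicity in $th$. The kernels are
\begin{equation}
k_0=\frac{\Delta}{8m}\sum_\eps T_0,\quad
k_g=k_0-\frac{\Delta}{8z}\sum_\eps T_g,\quad
k_h=k_0-\frac{\Delta}{4mz'}\sum_\eps T_h .
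\end{equation}
For $k_g$ we used $\gamma_5K\gamma_5=K$. For $k_h$ we used
$\slashed n(\slashed q+m)(\slashed p'\slashed n/z'-1)
=\slashed n(\slashed q+m-2\slashed p'/z')$.

The polarization sums are
\begin{gather}
\sum_\eps(n\cdot\eps)^2=\frac{4\zb}{\Delta}\Big(1-\frac{\zb}{\xi}\Big),\qquad
\sum_\eps(p'\cdot\eps)^2=w(2\zeta\tau-\tau^2-u),\nonumber\\
\sum_\eps(n\cdot\eps)(p'\cdot\eps)=\tau-z'+\frac{2\zb}{\xi}(\zeta-\tau).
\end{gather}
Inserting them, and using $2\zeta=2-\xi-\rho\xi$, we obtain
\begin{align}
k_0&=\frac{2-z'-\rho\zb}{\tau}-1-\zb,\nonumber\\
z\,k_g&=\frac{1+z^2-z'-\rho\zb}{\tau}-1+z\zb,\nonumber\\
z'k_h&=\frac{z'-\zb(1-z'-\rho)}{\tau}+1-2z'-\zb z'.
\label{kernels}
\end{align}
The Wilson-line denominator $1/\zb$ has cancelled, and no regulator is needed.

Two limits test these kernels. At $\zb=0$ the gluon cannot flip the helicity, and
indeed $k_g=k_0$. At $z'=z_+$, where $\zb=\xi(z_+-\tau)/2\eta$, conservation of
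$J_z$ forbids a flip, and indeed $k_h=k_0$.

Finally, $m^2dw/\Delta^2$ becomes $du/\xi^2$. The numerical factors in
Eqs.~(\ref{def}) and (\ref{imW}) combine into $c_h$, and the two channels
contribute
\begin{equation}
d^{\,g}_{1,2}(z)=\int\frac{du}{\xi^2}\int dz'\,\overline{k_{0,g}}\,,\qquad
d^{\,h}_{1,2}(z')=-\int\frac{du}{\xi^2}\int d\zb\;\overline{k_{0,h}}\,,
\label{master}
\end{equation}
where the bar is the azimuthal average.

\subsection{The $tg$ Channel}

Here we integrate over $\hat p'$ at fixed $\hat k$ and $\hat n$. By
Eq.~(\ref{angles}), $\tau$ is uniform on $[z_-,z_+]$, and at fixed $\tau$ the mean
of $z'$ is $\tau+2\zb(\zeta-\tau)/\xi$. Both kernels then factorize:
\begin{equation}
k_0\to\Big(\frac1\tau-1\Big)\Big(2+\zb-\frac{2\zb}{\xi}\Big),\quad
zk_g\to\Big(\frac1\tau-1\Big)\Big(2-\zb+\zb^2-\frac{2\zb}{\xi}\Big).
\label{fact}
\end{equation}
The integral over $\tau$ gives
\begin{equation}
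\Lambda(u)=\int_{z_-}^{z_+}d\tau\Big(\frac1\tau-1\Big)
=\ln\frac{z_+}{z_-}-(z_+-z_-),
\label{Lambda}
\end{equation}
which is positive because $z_+\le1$. The condition $\zb<\xi$ means $u<z$. Taking
the sum and the difference of $d_1^{\,g}$ and $d_2^{\,g}$, we find
\begin{align}
\delta D^g_{\lambda,\lambda}(z)&=\lambda c_h\,\frac{1+z}{z}
\int_0^{\min(z,u_0)}du\,\frac{(z-u)\,\Lambda(u)}{(1-u)^3},\nonumber\\
\delta D^g_{\lambda,-\lambda}(z)&=\lambda c_h\,\frac{(1-z)^2}{z}
\int_0^{\min(z,u_0)}du\,\frac{u\,\Lambda(u)}{(1-u)^3}.
\label{Dg}
\end{align}
This is the full result for the exclusive sample. Both functions have the sign of
$\lambda c_h$. For $y_Sy_P>0$, a right-handed top therefore radiates more gluons
than its CP conjugate, the left-handed antitop, at every $z$.

The sign and the normalization can be checked independently. Averaging
${\cal T}^\dagger$ over $\hat p'$ shows that $\delta A_g$ is generated by the
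vertex (\ref{vertex}), with $Q=-k$, an off-shell incoming top, and
\begin{equation}
\im F(w)=-\frac{y_Sy_P\,m\,\Lambda}{8\pi\Delta}.
\end{equation}
A dispersion integral in $w$, of the type introduced in Ref.~\cite{Bincer}, is
evaluated with Eq.~(\ref{swap}) and gives
\begin{equation}
\frac1\pi\int\frac{dw}{\Delta}\,\im F(w)=
-\frac{y_Sy_P}{8\pi^2m}\int_0^1dz\,\frac{(1-z)^2}{(1-z)^2+rz}.
\end{equation}
This is the known static one-loop dipole moment. For $\mu=0$ the dispersion
integral of Eq.~(\ref{oneloop}) in $s$ gives the same value,
$-y_Sy_P/8\pi^2m$. This confirms the relative sign of the one-loop and
$O(\alpha_s)$ terms.

\subsection{The $th$ Channel}

Now we integrate over $\hat k$ at fixed $\hat p'$ and $\hat n$. At fixed $\tau$
the mean of $\zb$ is $\frac12\xi[1-(\zeta-\tau)(\zeta-z')/\eta^2]$. The angular
averages of $\zb$, $1/\tau$ and $\zb/\tau$ are therefore $\xi/2$, $L$ and $N$,
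where
\begin{equation}
L=\frac1{2\eta}\ln\frac{z_+}{z_-},\qquad
N(z')=\frac\xi2\Big[L+\frac{(z'-\zeta)(\zeta L-1)}{\eta^2}\Big].
\end{equation}
We rename $z'$ as $z$. The condition $z_-<z<z_+$ is equivalent to
\begin{equation}
u<u_z\equiv\frac{z(1-z)}{1-z+rz},
\end{equation}
and Eq.~(\ref{master}) becomes
\begin{align}
d_1^{\,h}(z)&=-\int_0^{u_z}\frac{du}{\xi}
\Big[(2-z)L-\rho N-1-\frac\xi2\Big],\nonumber\\
z\,d_2^{\,h}(z)&=-\int_0^{u_z}\frac{du}{\xi}
\Big[zL-(1-z-\rho)N+1-2z-\frac{\xi z}{2}\Big].
\label{Dh}
\end{align}
The two channels exchange probability without changing its total, as CPT
requires:
\begin{equation}
\int_0^1dz\,d_1^{\,g}=-\int_0^1dz\,d_1^{\,h}=R_0,\qquad
R_0\equiv\int_0^{u_0}du\,\frac{3-u}{2\xi}\,\Lambda(u).
\label{R0}
\end{equation}

For $\mu=0$ we have $z_+=1$, $z_-=u$ and $u_z=z$. The sum of the two channels is
then elementary:
\begin{align}
d_1(z)&=z\ln z+2(1-z)\ln(1-z)+\tfrac32z,\nonumber\\
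d_2(z)&=z\ln z+\frac{2(1-z)}{z}\ln(1-z)+2-\tfrac12z .
\label{massless}
\end{align}

\section{Parameters and Experimental Constraints}
\label{constr}

The CP-odd terms are linear in the products $a_ib_i$, so experimental limits can
be imposed at the end. For the $125\gev$ boson, LHC data require
$|\arctan(b/a)|\lesssim38^\circ$. The electron dipole moment gives stronger
limits, which depend on the electron Yukawa couplings; see Ref.~\cite{LHC26} for
both.

The scenario of Ref.~\cite{GP1} has $\mu=10$--$20\gev$, $\tan\beta=0.5$ and
$R_{i2}R_{i3}=1/2$, that is, $ab=\sqrt5$. It predates these data, and we use it
only for comparison.

We take $m=175\gev$, $m_W=80.4\gev$, $\sin^2\theta_W=0.23$ and $\alpha_s=0.108$.
Then $c_h=9.2\times10^{-4}\,ab$, and $r=1/2$ corresponds to $\mu=124\gev$. All
numbers below are evaluations of closed formulae.

\section{CP-Violating Asymmetries}
\label{asym}

Consider a decay product $f=l^+,b$ with momentum $p_f$. In the top rest frame,
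$y=n\cdot p_f/n\cdot p$ equals $(E_f/m)(1+\cos\theta)$, where $\theta$ is measured
from the light-front spin axis. The distribution of $\theta$ is proportional to
$1+\kappa_f\sigma\cos\theta$ at every $E_f$~\cite{JK}, with
\begin{equation}
\kappa_l=1,\qquad \kappa_b=-\frac{m^2-2m_W^2}{m^2+2m_W^2}=-0.41 .
\end{equation}
Let $f_\sigma(y)$ be the normalized distribution of $y$. Its mean is proportional
to $1+\kappa_f\sigma/3$.

The decay adds no CP-odd term to $f_\sigma$ at our order. Such a term needs
rescattering among the decay products. The one-loop term is proportional to
$m_b^2$~\cite{GP1}, and the QCD rescattering $bg\leftrightarrow bh$ also vanishes
for $m_b=0$.

Let $x$ and $\bar x$ be the energies of $f$ and $\bar f$ divided by the beam
energy. At leading power $x=zy$. Keeping the Born term and the CP-odd term, the
normalized double distribution is
\begin{equation}
\sum_\lambda p_\lambda\,\big[f_\lambda(x)f_\lambda(\bar x)
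+\delta f_\lambda(x)f_\lambda(\bar x)-f_\lambda(x)\,\delta f_\lambda(\bar x)\big],
\label{double}
\end{equation}
where
\begin{equation}
\delta f_\lambda(x)=\sum_\sigma\int_x^1\frac{dz}{z}\,
\delta D_{\lambda\sigma}(z)\,f_\sigma(x/z).
\end{equation}
The one-particle term has $\delta f_\lambda\propto f_\lambda$ and cancels, as
claimed above. Eq.~(\ref{double}) gives the high-energy limit of every energy
asymmetry. It depends on $s$ only through $P_t$, which tends to a constant.

\subsection{Mean-Energy Asymmetry}

Differences between lepton spectra are a standard probe of Higgs-induced CP
violation~\cite{SP}. The simplest measure is
\begin{equation}
A_E^f=\frac{\langle x\rangle-\langle\bar x\rangle}
{\langle x\rangle+\langle\bar x\rangle}.
\end{equation}
From Eqs.~(\ref{dD}) and (\ref{double}), its $O(\alpha_s)$ term tends to
\begin{equation}
A_E^f(\infty)=c_h\,\frac{3P_tR_1+\kappa_fR_2}{3+\kappa_fP_t},
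\label{AE}
\end{equation}
where
\begin{equation}
R_1=\int_0^1dz\,(z-1)\,d_1,\qquad R_2=\int_0^1dz\,(z\,d_2-d_1).
\end{equation}

\paragraph{Exclusive sample.}
Integrating Eq.~(\ref{fact}) over $0<\zb<\xi$ gives
\begin{equation}
R_1=-\tfrac13(2\Lambda_0-\Lambda_1),\qquad
R_2=-\tfrac13(2\Lambda_0+\Lambda_1),
\end{equation}
where $\Lambda_j=\int_0^{u_0}du\,u^j\Lambda(u)$. By Eq.~(\ref{swap}),
\begin{align}
\Lambda_0&=\int_0^1dz\,\frac{(1-z)^2}{1-z+rz}
=\frac{(1-r)(1-3r)-2r^2\ln r}{2(1-r)^3},\nonumber\\
\Lambda_1&=\int_0^1dz\,\frac{z(1-z)^3}{2(1-z+rz)^2}\nonumber\\
&=\frac{(1-r)(1-8r-17r^2)-6r^2(3+r)\ln r}{12(1-r)^5}.
\label{L01}
\end{align}
Summing over the scalars, we arrive at our main result:
\begin{equation}
\boxed{\;A_E^f(\infty)=-\frac{\alpha_sC_F\,m^2}{24\pi^2v^2}\sum_ia_ib_i\,
\frac{2(3P_t+\kappa_f)\Lambda_0(r_i)-(3P_t-\kappa_f)\Lambda_1(r_i)}
{3+\kappa_fP_t}\;}
\label{main}
\end{equation}
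In this sample the constant requires a final gluon. Eq.~(\ref{main}) is therefore
the complete lowest-order term of the limit. For a single light scalar,
$\Lambda_0=1/2$ and $\Lambda_1=1/12$, so that
\begin{equation}
A_E^f(\infty)=-c_h\,\frac{33P_t+13\kappa_f}{36(3+\kappa_fP_t)}.
\label{light}
\end{equation}

The leading logarithms $(\alpha_s\ln s)^n$ of non-singlet evolution do not change
this result. Evolution conserves the quark helicity, so it multiplies
$\langle x\rangle$ and $\langle\bar x\rangle$ by the same factor.

Nor can the three scalars cancel one another. {\it If their masses are distinct
and some $a_ib_i\neq0$, the limit (\ref{main}) is non-zero for all but at most one
value of $P_t$.} To see this, suppose that it vanishes at two values. Then
\[
\sum_i a_ib_i=\sum_i a_ib_i\Lambda_0(r_i)=\sum_i a_ib_i\Lambda_1(r_i)=0 ,
\]
so the three points $(\Lambda_0(r_i),\Lambda_1(r_i))$ lie on a line. The integrals
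(\ref{L01}) are $\Lambda_0=\frac13\,{}_2F_1(1,1;4;1-r)$ and
$\Lambda_1=\frac1{40}\,{}_2F_1(2,2;6;1-r)$. The first decreases strictly with $r$,
and
\begin{equation}
\frac{d\Lambda_1}{d\Lambda_0}=\frac15\,
\frac{{}_2F_1(3,3;7;1-r)}{{}_2F_1(3,2;6;1-r)}\;
\frac{{}_2F_1(2,3;6;1-r)}{{}_2F_1(2,2;5;1-r)} .
\end{equation}
For $0<A,B<C$, Gauss's continued fraction shows that
\[
\frac{{}_2F_1(A,B+1;C+1;X)}{{}_2F_1(A,B;C;X)}=\int_0^1\frac{d\omega(t)}{1-tX}
\]
for $X<1$, with a positive measure $\omega$ not concentrated at
$t=0$~\cite{Wall}. Both ratios above are thus positive and strictly decreasing in
$r$. The curve $(\Lambda_0,\Lambda_1)$ is strictly convex and has no three
collinear points, which is a contradiction.

\paragraph{Inclusive sample.}
We now add Eq.~(\ref{Dh}). Over $[z_-,z_+]$, the averages of $z$, $z^2$, $N$ and
$zN$ are $\zeta$, $\zeta^2+\eta^2/3$, $\xi L/2$ and $\xi(4\zeta L-1)/6$. The sum
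of the two channels is
\begin{align}
R_1&=\int_0^{u_0}\frac{\eta\,du}{6\xi}
\big\{2L[\xi+2ru(2-u)]-1+u^2-ru(11-3u)\big\},\nonumber\\
R_2&=\int_0^{u_0}\frac{\eta\,du}{6\xi}
\big\{2L\xi(3-4u+2ru)-\xi(5-7u)-3ru(5-u)\big\}.
\label{Rinc}
\end{align}
Closed forms are given in the Appendix. For $r=0$ one finds $R_1=1/9$ and
$R_2=2/9$, which also follow by integrating Eq.~(\ref{massless}).

The constant is thus not a product of the veto on Higgs radiation, although its
sign depends on that veto. In the inclusive sample, rescatterings such as
$th\to th$ can add a constant of fourth order in the Yukawa couplings. We have not
calculated it.

Table~\ref{tab1} shows the mass dependence. Heavy scalars decouple slowly, as
$\ln r/r$.

\begin{table}[h]
\centering
\begin{tabular}{|c|cc|cc|c|}
\hline
&\multicolumn{2}{c|}{exclusive}&\multicolumn{2}{c|}{inclusive}&\\
$r=\mu^2/m^2$&$R_1$&$R_2$&$R_1$&$R_2$&$R_0$\\ \hline
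0&$-11/36$&$-13/36$&$1/9$&$2/9$&$\pi^2/6-3/4$\\
1/2&$-0.245$&$-0.270$&0.089&0.173&0.625\\
1&$-0.214$&$-0.231$&0.081&0.153&0.529\\
10&$-0.090$&$-0.092$&--&--&--\\ \hline
\end{tabular}
\caption{The coefficients in Eqs.~(\ref{AE}) and (\ref{R0}).}
\label{tab1}
\end{table}

\paragraph{Comparison with one loop.}
Eq.~(\ref{sigma1}) gives the one-loop asymmetry
$\kappa_f\langle\sigma\rangle_{CP}/(3+\kappa_fP_t)$. Take the exclusive sample,
with one light scalar and the others decoupled as in Ref.~\cite{GP1}. The Yukawa
couplings then cancel in the ratio
\begin{equation}
\frac{A_E^f(\infty)}{A_E^f(\mbox{one loop})}=
-\frac{\alpha_sC_F}{4\pi}\,\frac{33P_t+13\kappa_f}{36\,\kappa_ff_V}\,
\frac{s}{m^2}.
\label{ratio}
\end{equation}
For $s\gg m_Z^2$, the couplings to $(t_R,t_L)$ are in the ratio $4:1$ for
right-handed electrons, and $4\sin^2\theta_W:(3-2\sin^2\theta_W)$ for left-handed
ones. Table~\ref{tab2} lists the energies at which the ratio (\ref{ratio}) has
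unit modulus.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
beam&$P_t$&$f_V$&lepton&$b$ quark\\ \hline
$e^-_R$&$15/17$&$25/34$&1.3 TeV ($-$)&1.1 TeV ($+$)\\
$e^-_L$&$-0.77$&0.82&2.5 TeV ($+$)&1.0 TeV ($-$)\\ \hline
\end{tabular}
\caption{The energy $\sqrt s$ at which the two terms are equal in size. Their
relative sign is shown in brackets.}
\label{tab2}
\end{table}

For leptons and right-handed electrons, the ratio is $-0.6$ at 1 TeV and $-5$ at
3 TeV, so the asymmetry changes sign in between. These values are estimates,
because the terms of order $\alpha_sm^2/s$, which may contain logarithms, are not
included.

The absolute size remains small. In the scenario of Ref.~\cite{GP1},
Eq.~(\ref{light}) gives $A_E^l(\infty)=-6\times10^{-4}$ for right-handed
electrons. This is well below the statistical errors quoted there.

\subsection{Integrated Lepton-Energy and Angular Asymmetries}

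The integrated asymmetry $A_{CP}^{ll}$ of Ref.~\cite{GP1} is the probability of
$x<\bar x$ minus that of $x>\bar x$. Define
\begin{equation}
H_{\sigma\lambda}(z)=\int dy\,d\bar y\;f_\sigma(y)f_\lambda(\bar y)\,
\Theta(zy-\bar y).
\end{equation}
Eq.~(\ref{double}) then gives
\begin{equation}
A_{CP}^{ll}(\infty)=4\sum_{\lambda,\sigma}p_\lambda\int_0^1dz\;
\delta D_{\lambda\sigma}(z)\Big[\frac12-H_{\sigma\lambda}(z)\Big].
\label{All}
\end{equation}

For one scalar of any mass, this is non-zero in the exclusive sample for all but
at most one value of $P_t$. Indeed, a helicity flip from $+$ to $-$ shifts the
distribution of $\cos\theta$ downwards at every lepton energy. Hence
$H_{-+}(z)\le H_{++}(z)<\frac12$ for $z<1$. By Eq.~(\ref{Dg}), the value of
(\ref{All}) at $P_t=1$ is then non-zero and has the sign of $y_Sy_P$. The claim
follows because (\ref{All}) is linear in $P_t$.

The integrated angular asymmetry of Ref.~\cite{GP1} behaves differently. At
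leading power, $f$ and $\bar f$ follow the directions of the two back-to-back
jets. Their angular distributions are therefore mirror images, and this asymmetry
acquires no constant term. At sufficiently high energy the energy asymmetries are
the larger ones.

\subsection{Higgs-Emission Asymmetry}

By Eq.~(\ref{R0}), the mean number of Higgs bosons in the top jet minus that in
the antitop jet is $-2P_tc_hR_0$ per event. This should be compared with the Born
emission probability. From $A_h$ in Eq.~(\ref{born}), and in agreement with
Ref.~\cite{DR}, it is
\begin{equation}
\frac{dN_h}{du}=\frac{2\eta}{16\pi^2\xi^2}
\Big\{(y_S^2+y_P^2)\Big[\frac{(1-\zeta)\xi}{u}-r\Big]+4y_S^2\Big\}.
\end{equation}

Let $N_t$ and $N_{\bar t}$ count the events with a $th$ jet and with a $\bar th$
jet of the same mass $\sqrt w$. Since $\Lambda=2\eta(L-1)$, the $O(\alpha_s)$
asymmetry is
\begin{equation}
\frac{N_t-N_{\bar t}}{N_t+N_{\bar t}}=-P_t\,\alpha_sC_F\,
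\frac{ab\,(3-u)\,\xi\,(L-1)}{(a^2+b^2)[(1-\zeta)\xi/u-r]+4a^2}.
\label{Ah}
\end{equation}
It has the same sign at every jet mass, and it depends on the couplings only
through $b/a$. For $r=1/2$ and $\sqrt w=2m$ it equals
\[
-\frac{0.27\,P_t\,ab}{4.81\,a^2+0.81\,b^2}.
\]
This is $-2.7\%\times P_t$ for $b=a/2$, and $-4.9\%\times P_t$ for $b=a$. A
measurement would need only the charge of the quark that accompanies the Higgs
boson.

\section{Summary}
\label{summary}

We have calculated the high-energy limit of the $O(\alpha_s)$ correction to
Higgs-induced CP violation in $\epem\to\ttbar$. The one-loop effect needs a
helicity flip in the hard process and is suppressed by $m^2/s$. With QCD included,
the flip can occur inside a top jet, where the relevant scale is $m$ itself, and
$tg\leftrightarrow th$ rescattering supplies the phase. The resulting CP-odd
fragmentation functions are given in Eqs.~(\ref{Dg}) and (\ref{Dh}).

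The energy asymmetries of leptons and $b$ quarks consequently tend to constants.
The mean-energy asymmetry is given by Eq.~(\ref{main}) for arbitrary scalar
masses, and it is not removed by the orthogonality of the scalar mixing matrix. It
is small, and it does not improve the discovery reach in $\ttbar$ production. It
does, however, replace the one-loop term as the leading prediction at multi-TeV
energies. The related asymmetry (\ref{Ah}) in $\ttbar h$ production can reach
several per cent.

The complete $O(\alpha_s)$ correction at finite $m^2/s$ remains to be calculated.

\appendix
\section{Integrals}

The region $z_-<z<z_+$ is the region $u<u_z$. Hence, for any functions $g_1$ and
$g_2$,
\begin{equation}
\int_0^{u_0}du\,g_1(u)\int_{z_-}^{z_+}dz\,g_2(z)
=\int_0^1dz\,g_2(z)\int_0^{u_z}du\,g_1(u).
\label{swap}
\end{equation}
Define $I_j=\int_0^{u_0}du\,u^j\,2\eta L$ and $J_j=\int_0^{u_0}du\,u^j\,2\eta$.
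Let $I_*$ and $J_*$ be the same integrals with $1/\xi$ in place of $u^j$. They
correspond to $g_2=1/z$ and $g_2=1$ in Eq.~(\ref{swap}). With $\bar r=1-r$,
\begin{align}
I_0&=\frac{\bar r+r\ln r}{\bar r^2},&
I_1&=\frac{\bar r(1+5r)+2r(2+r)\ln r}{4\bar r^4},\nonumber\\
J_0&=\frac{\bar r(1+r)+2r\ln r}{2\bar r^3},&
J_1&=\frac{\bar r(1+10r+r^2)+6r(1+r)\ln r}{6\bar r^5}.
\end{align}
The singularities at $r=1$ are removable, and $\Lambda_j=I_j-J_j$.

For $r<4$, write $r=2-2\cos\vartheta$ with $0\le\vartheta<\pi$. Then
$1-u_z=(1-2z\cos\vartheta+z^2)/(1-\bar rz)$, which gives
\begin{align}
I_*&=\frac{\pi^2}{3}-\pi\vartheta+\frac{\vartheta^2}{2}-{\rm Li}_2(\bar r),
\nonumber\\
J_*&=1-(\pi-\vartheta)\sin\vartheta-\frac{r(3-r)\ln r}{2\bar r}.
\end{align}
Eqs.~(\ref{R0}) and (\ref{Rinc}) become
\begin{align}
R_0&=\tfrac12(I_0-J_0)+I_*-J_*,\nonumber\\
12R_1&=2I_0-J_0-J_1+r\,[4(I_*-I_0+I_1)-8(J_*-J_0)-3J_1],\nonumber\\
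12R_2&=6I_0-8I_1-5J_0+7J_1+r\,[4I_1-12(J_*-J_0)-3J_1].
\end{align}

\end{document}
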